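\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bbox}{\hfill$\Box$}

\begin{document}

\title{Bernstein polynomials and the Beta approximation\\
of the P\'olya-Eggenberger Urn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the formula for the derivative of a Bernstein polynomial and one
integration by parts, a short proof is given of the theorem of Goldstein and
Reinert that the fraction of white draws from a P\'olya-Eggenberger urn is
within Wasserstein distance $O(1/n)$ of its Beta limit. All parameter values
are handled at once, no Stein equation is solved, and the explicit constant
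obtained is always smaller than the original one.

In addition, a special case sharpens the Arcsine approximation of the same
authors for the last zero of a simple random walk.
\end{abstract}

\section{Introduction}

A P\'olya-Eggenberger urn starts with $\alpha\ge1$ white and $\beta\ge1$
black balls. Balls are drawn one at a time, uniformly at random, and each is
put back together with $m\ge1$ new balls of its color. Let $S_n$ count the
white balls among the first $n$ draws, and write
\[
W_n=\frac{S_n}{n},\qquad a=\frac{\alpha}{m}\qquad\mbox{and}\qquad
b=\frac{\beta}{m}.
\]
As $n\to\infty$ the law of $W_n$ tends to the Beta distribution
${\cal B}(a,b)$, whose density is
\begin{equation}\label{density}
p(x)=\frac{x^{a-1}(1-x)^{b-1}}{B(a,b)},\qquad 0<x<1,
\end{equation}
where $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$.

Goldstein and Reinert \cite{GR} showed by Stein's method that this convergence
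takes place at rate $1/n$ in the Wasserstein distance $d_W$, defined in
\eqref{wass}. We give an elementary proof of the following stronger form of
their result. Here $x\wedge y=\min(x,y)$ and $x\vee y=\max(x,y)$.

\begin{theorem}\label{main}
Let $Z\sim{\cal B}(a,b)$. Then for all $n\ge1$,
\[
d_W(W_n,Z)\le\frac{1+\e|(a-1)(1-Z)-(b-1)Z|}{2(n+1)}
\le\frac{1+(|a-1|\vee|b-1|)}{2(n+1)}.
\]
\end{theorem}

\begin{corollary}[Theorem 1.1 of \cite{GR}]\label{GRthm}
With $b_0$ and $b_1$ the constants of \cite{GR}, listed at the end of
Section \ref{sec:bounds},
\[
d_W(W_n,Z)\le\left(\frac{m+(\alpha\vee\beta)}{2nm}
+\frac{\alpha\beta}{nm(\alpha+\beta)}\right)(b_0+b_1)+\frac{3}{2n}.
\]
\end{corollary}

The sharpness of Theorem \ref{main} is discussed in Remark \ref{sharp}, and
its relation to the work \cite{MPS} of Mijoule, Peccati and Swan in
Remark \ref{mps}.

The case $a=b=1/2$, that of the Arcsine law, also concerns the simple
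symmetric random walk. If $L_{2n}$ is the last time in $\{0,\ldots,2n\}$ at
which the walk is at zero, then by Chapter III of \cite{Feller},
\begin{equation}\label{lastzero}
\p(L_{2n}=2k)=4^{-n}\binom{2k}{k}\binom{2n-2k}{n-k},\qquad k=0,\ldots,n.
\end{equation}
The time spent positive during the first $2n$ steps has this law too, as does
the time of the first visit to the terminal point. D\"obler \cite{DoblerArc}
obtained the rate $1/n$ for the Arcsine approximation, and Theorem 1.2 of
\cite{GR} supplies the bound $27/(2n)+8/n^2$, which we improve in
Section \ref{sec:arc}.

\begin{theorem}\label{arc}
Let $Z\sim{\cal B}(1/2,1/2)$. Then for all $n\ge1$,
\[
d_W\left(\frac{L_{2n}}{2n},Z\right)\le\frac{1+1/\pi}{2(n+1)}.
\]
\end{theorem}

The rate $1/n$ for the urn has by now been reached along several routes. The
proof in \cite{GR} compares characterizing operators of the two laws. It
needs a bound of D\"obler on the solution of the Beta Stein equation, and a
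bound on the derivative of that solution, derived in four parameter ranges.
Also within Stein's method, D\"obler \cite{Dobler} treats smoother test
functions by exchangeable pairs, and Germain and Swan \cite{GS} refine the
comparison of operators using weighted discrete derivatives. Outside it,
Mijoule, Peccati and Swan \cite{MPS} handle general mixtures of binomials
through normal approximation, and Pek\"oz, R\"ollin and Ross \cite{PRR}
construct a close coupling when $a$ and $b$ are integers. Janson \cite{Janson}
obtains the order $1/n$ for any number of colors and in all the minimal $L_p$
metrics, extensions which we do not consider.

The two facts about Bernstein polynomials on which our proof rests, Lemmas
\ref{kantorovich} and \ref{taylor}, are classical, see \cite{Lorentz}, and the
first is due to Kantorovich \cite{Kantorovich}. Each is proved below in a few
lines. Bernstein polynomials have also appeared in this problem before: Rapin
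and Swan \cite{RS} derive an Edgeworth correction for the urn by Stein's
method, and identify it as the Beta average of the leading term in
Voronovskaya's formula. The contribution here is the observation that the two
classical facts, applied to an antiderivative of the test function, already
yield the Wasserstein bound.

\section{Binomial mixtures and Bernstein polynomials}

Let $q_{n,k}(x)=\binom nk x^k(1-x)^{n-k}$ for $k=0,\ldots,n$, and let
$q_{n,k}=0$ for all other $k$. The $n$th Bernstein polynomial of a function
$g$ on $[0,1]$ is
\[
B_ng(x)=\sum_{k=0}^n g(k/n)\,q_{n,k}(x).
\]
For Lipschitz $g$ the error $B_ng-g$ may be of order $1/\sqrt n$, but it is
$O(1/n)$ when $g'$ is Lipschitz. We therefore approximate an antiderivative
of the test function, and move the extra derivative onto the Beta density.

We first recall the standard representation of the urn distribution as a
mixture of binomials. Let $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. Any
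given sequence of $n$ colors, $k$ of them white, is drawn with probability
$(a)_k(b)_{n-k}/(a+b)_n$. Hence, for $Z\sim{\cal B}(a,b)$,
\begin{equation}\label{mixture}
\p(S_n=k)=\binom nk\frac{(a)_k(b)_{n-k}}{(a+b)_n}
=\binom nk\frac{B(a+k,b+n-k)}{B(a,b)}=\e\,q_{n,k}(Z).
\end{equation}
Now take $U$ uniform on $[0,1]$ and independent of $S_n$, and set
\[
V_n=\frac{S_n+U}{n+1}.
\]

\begin{lemma}\label{kantorovich}
Let $h$ be continuous on $[0,1]$ and let $H(x)=\int_0^xh(t)\,dt$. Then
\[
\e\,h(V_n)=\e\,(B_{n+1}H)'(Z).
\]
\end{lemma}

\pf Since $q_{n+1,k}'=(n+1)(q_{n,k-1}-q_{n,k})$,
\begin{align*}
(B_{n+1}H)'(x)
&=\sum_{k=0}^n q_{n,k}(x)\,(n+1)
\left[H\left(\frac{k+1}{n+1}\right)-H\left(\frac{k}{n+1}\right)\right]\\
&=\sum_{k=0}^n q_{n,k}(x)\,\e\,h\left(\frac{k+U}{n+1}\right).
\end{align*}
Integrate against $p(x)$ and apply \eqref{mixture}. \bbox

\section{Wasserstein bounds for the urn model}\label{sec:bounds}

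Let ${\rm Lip}(1)$ be the set of functions $h$ on $[0,1]$ satisfying
$|h(x)-h(y)|\le|x-y|$. The Wasserstein distance between the laws of variables
$X$ and $Y$ with values in $[0,1]$ is
\begin{equation}\label{wass}
d_W(X,Y)=\sup_{h\in{\rm Lip}(1)}|\e h(X)-\e h(Y)|.
\end{equation}

\begin{remark}\label{sharp}
As noted in \cite{GR}, the test function $h(x)=x(1-x)$ shows that the order
$1/n$ is optimal. Indeed $B_nh=(1-1/n)h$, so \eqref{mixture} gives
$d_W(W_n,Z)\ge\e[Z(1-Z)]/n$. For $a=b=n=1$ the bounds of Theorem \ref{main}
are attained, the distance being $1/4$. For large parameters, writing
$(a-1)(1-Z)-(b-1)Z=(a+b)(\e Z-Z)+(2Z-1)$ and using
$(a+b)^2{\rm Var}(Z)=ab/(a+b+1)\le a\wedge b$, the first bound yields
\[
d_W(W_n,Z)\le\frac{2+\sqrt{a\wedge b}}{2(n+1)}.
\]
\end{remark}

\begin{remark}\label{mps}
The result closest in form to ours is Theorem 1.2 of \cite{MPS}. For a
binomial mixture with a smooth mixing density $p$ on $(0,1)$ such that
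$I=\int_0^1x(1-x)|p'(x)|\,dx$ is finite, it gives
\[
d_W(W_n,Z)\le\frac1n\left(I+\e\left[|1-2Z|+Z^2+(1-Z)^2\right]
+\frac{3}{\sqrt{2\pi e}}\right).
\]
The role of $I$ was thus identified in \cite{MPS}. The proof there combines a
Berry-Esseen theorem with several pages of estimates for a Gaussian
perturbation of $Z$.

Apart from the finiteness of $I$, our proof of \eqref{general} below uses only
that $p$ is continuously differentiable and that $x(1-x)p(x)$ tends to zero at
$0$ and $1$. The last property is automatic when $I<\infty$: this function
then has an integrable derivative, hence limits at both endpoints, and a
nonzero limit would contradict the integrability of $p$. So the same proof
recovers the upper bound of \cite{MPS}, with less than half the constant.
\end{remark}

In the proof we invoke Lemma \ref{taylor} below, the usual second order
estimate for Bernstein polynomials.

\medskip
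\noindent{\bf Proof of Theorem \ref{main}.} Given $h\in{\rm Lip}(1)$, let
$H(x)=\int_0^xh(t)\,dt$ and $f=B_{n+1}H-H$, a continuously differentiable
function on $[0,1]$. By Lemmas \ref{kantorovich} and \ref{taylor},
respectively,
\[
\e h(V_n)-\e h(Z)=\int_0^1f'(x)p(x)\,dx
\qquad\mbox{and}\qquad |f(x)|\le\frac{x(1-x)}{2(n+1)}.
\]
As $a$ and $b$ are positive, $x(1-x)p(x)$ tends to zero at $0$ and $1$, and
hence so does $f(x)p(x)$. Integration by parts therefore gives
\[
|\e h(V_n)-\e h(Z)|\le\int_0^1|f(x)p'(x)|\,dx
\le\frac{1}{2(n+1)}\int_0^1x(1-x)|p'(x)|\,dx.
\]
Next, $W_n-V_n=(W_n-U)/(n+1)$, and $\e|w-U|=1/2-w(1-w)\le1/2$ for
$w\in[0,1]$. By the independence of $W_n$ and $U$,
\[
|\e h(W_n)-\e h(V_n)|\le\e|W_n-V_n|\le\frac{1}{2(n+1)}.
\]
Adding the two estimates and taking the supremum over $h$, we obtain
\begin{equation}\label{general}
d_W(W_n,Z)\le\frac{1}{2(n+1)}\left(1+\int_0^1x(1-x)|p'(x)|\,dx\right).
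\end{equation}
Differentiating \eqref{density} shows that
\[
x(1-x)p'(x)=\{(a-1)(1-x)-(b-1)x\}\,p(x),
\]
so \eqref{general} is the first inequality of the theorem. The second holds
because the term in braces is a convex combination of $a-1$ and $1-b$. \bbox

\begin{lemma}\label{taylor}
If $H'=h\in{\rm Lip}(1)$, then for all $x\in[0,1]$,
\[
|B_{n+1}H(x)-H(x)|\le\frac{x(1-x)}{2(n+1)}.
\]
\end{lemma}

\pf Let $(n+1)Y$ be binomial with parameters $n+1$ and $x$, so that
$\e H(Y)=B_{n+1}H(x)$, $\e Y=x$ and $\e(Y-x)^2=x(1-x)/(n+1)$. The claim
follows on taking expectations in
\[
|H(Y)-H(x)-h(x)(Y-x)|=\left|\int_x^Y(h(t)-h(x))\,dt\right|
\le\frac{(Y-x)^2}{2}.
\]
\bbox

\medskip
It remains to compare Theorem \ref{main} with the bound of \cite{GR}. With
$r=a+b-2$, the constants there are defined as follows, the case $a\le2$, $b>2$
being obtained from the second row by interchanging $a$ and $b$.

\begin{center}
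\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}\hline
 & $b_0$ & $b_1$\\ \hline
$a\le2,\ b\le2$ & $4(|a-1|\vee|b-1|)$
 & $4\left(1+\frac{a\vee b}{a+b}\right)$\\ \hline
$a>2,\ b\le2$ & $r^2\left(\frac{a-1}{(a-2)^2}\vee\frac{|b-1|}{b^2}\right)$
 & $\frac{r^2}{((a-2)\wedge b)^2}+2\left(\frac{a}{a-2}\vee1\right)$\\ \hline
$a>2,\ b>2$ & $r^2\left(\frac{1}{a-1}\vee\frac{1}{b-1}\right)$
 & $\frac{r^2}{((a-1)\wedge(b-1))^2}
   +2\left(\frac{a}{a-1}\vee\frac{b}{b-1}\right)$\\ \hline
\end{tabular}
\end{center}

\noindent{\it Proof of Corollary \ref{GRthm}:} In every row $b_0\ge0$ and
$b_1\ge1$, so the bound to be proved is at least $(4+(a\vee b))/(2n)$. Since
$|a-1|\vee|b-1|\le1+(a\vee b)$, Theorem \ref{main} gives the smaller bound
$(2+(a\vee b))/(2(n+1))$. \bbox

\section{Distance between the last zero of the walk and the Arcsine law}
\label{sec:arc}

The random walk needs no separate argument, as \eqref{lastzero} is itself an
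urn distribution.

\medskip
\noindent{\it Proof of Theorem \ref{arc}.} Since
$4^{-k}\binom{2k}{k}=(1/2)_k/k!$ and $(1)_n=n!$, the probabilities in
\eqref{lastzero} are those in \eqref{mixture} for $a=b=1/2$. Thus
$L_{2n}/(2n)$ has the law of $W_n$ for $\alpha=\beta=1$ and $m=2$. The
expectation in Theorem \ref{main} is then
\[
\e\left|Z-\frac12\right|
=\frac2\pi\int_0^{1/2}\frac{1/2-x}{\sqrt{x(1-x)}}\,dx
=\frac2\pi\left[\sqrt{x(1-x)}\right]_0^{1/2}=\frac1\pi.
\]
\bbox

\end{document}
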